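# A short proof of the existence of minimizers for the relaxed axisymmetric neo-Hookean energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barchiesi, Henao, Mora-Corral and Rodiac proved that the neo-Hookean energy, augmented by twice the singular variation of the inverse deformation, attains its minimum in an explicit class of axisymmetric maps. We give a short proof of their theorem. The augmented energy is a supremum of functionals of the deformation alone, and each of these is lower semicontinuous by completing a square. The Sobolev regularity of the horizontal components of the inverse follows from one mollification. Only textbook real analysis is used.

## 1. The theorem

### Setting

Let $\Omega\Subset U\subset\mathbb R^3$ be bounded open sets, invariant under the rotations $R_t$ about the $x_3$-axis. The set $U$ is called $\widetilde\Omega$ in [2]. We use cylindrical coordinates $(r,\theta,x_3)$ and the frame $(e_r,e_\theta,e_3)$. A map is *axisymmetric* if it has the form
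$$u=v_1(r,x_3)\,e_r+v_2(r,x_3)\,e_3,\qquad v_1\ge0 .$$

Let $b:\overline U\to\mathbb R^3$ be an axisymmetric, orientation-preserving $C^1$ diffeomorphism onto its image, and put $V=b(U)$. Let $H:(0,\infty)\to[0,\infty)$ be convex, with
$$\lim_{t\to\infty}H(t)/t=\lim_{t\to0}H(t)=\infty .$$
We set $H=\infty$ on $(-\infty,0]$, so that $H$ is convex and lower semicontinuous on $\mathbb R$. Write $J_u=\det Du$ and define
$$E(u)=\int_\Omega\big[\,|Du|^2+H(J_u)\,\big]\,dx .$$

The class $\mathcal A_s$ consists of the axisymmetric maps $u\in H^1(U;\mathbb R^3)$ that are injective a.e. and satisfy
$$J_u>0\ \text{a.e.},\qquad u=b\ \text{in }U\setminus\Omega,\qquad E(u)\le E(b).$$
Such maps have $J_u\in L^1(U)$, and $Du=Db$ a.e. in $U\setminus\Omega$.

For $\phi\in C^1(\mathbb R^3)$ and $g\in C_c^1(\mathbb R^3;\mathbb R^3)$, put
$$\mathcal E_u(\phi,g)=\int_U\big[\,g(u)\cdot(\operatorname{cof}Du)\nabla\phi+\phi\,(\operatorname{div}g)(u)\,J_u\,\big]\,dx .$$
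The *regular class* $\mathcal A_s^r$ consists of the maps $u\in\mathcal A_s$ that satisfy the *divergence identities*:
$$\mathcal E_u(\phi,g)=0\qquad\text{for all }\phi\in C^1_c(U),\ g\in C_c^1(\mathbb R^3;\mathbb R^3).$$
Every $C^1$ map satisfies these identities, by Piola's identity. In particular $b\in\mathcal A_s^r$.

The *geometric image* of $u$ is $\operatorname{im}_G(u,U)=u(U_0)$, where $U_0\subset U$ is a set of full measure at whose points $u$ is approximately differentiable. The inverse $u^{-1}(y)$ is the preimage of $y$ in $U_0$. A particular $U_0$ is fixed in [2]. By fact (A) below, the choice affects these notions only on null sets. Finally, let
$$\mathcal B=\big\{u\in\mathcal A_s:\ \operatorname{im}_G(u,U)=V\text{ a.e.},\ \ u_1^{-1},u_2^{-1}\in W^{1,1}(V),\ \ u_3^{-1}\in BV(V)\big\},$$
$$F(u)=E(u)+2\,|D^su_3^{-1}|(V),$$
where $D^s$ denotes the singular part of the distributional derivative.

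**Theorem.**

**(a)** $\mathcal A_s^r\subset\mathcal B$, and $F=E$ on $\mathcal A_s^r$.

**(b)** Every sequence in $\mathcal B$ on which $F$ is bounded has a subsequence $(u_k)$ that converges weakly in $H^1$ to some $u\in\mathcal B$, with $F(u)\le\liminf_k F(u_k)$.

**(c)** $F$ has a minimizer in $\mathcal B$. If a minimizer belongs to $\mathcal A_s^r$, then it minimizes $E$ in $\mathcal A_s^r$.

Part (c) is the main theorem of [2] (Theorem 1.1 there).

### Previous results

Conti and De Lellis [8] showed that the divergence identities are not preserved under weak $H^1$ limits. Henao and Rodiac [13] obtained regular axisymmetric minimizers of $E$ for domains that stay away from the axis. The theorem above is due to Barchiesi, Henao, Mora-Corral and Rodiac [2]. The same authors showed that the constant $2$ is sharp [3] and that $E$ can have a Lavrentiev gap [5].

In [4] they proved an existence theorem without symmetry, with the penalty $2|D^su^{-1}|(V)$. The class used there requires only $J_u\ne0$ a.e. and $u^{-1}\in BV$. To deduce (c) from it, one must still prove that the limit has positive Jacobian and that its inverse has Sobolev horizontal components. Statement (a) is proved in [2], in [4, Lemma 2.10] and by Kalayanamit [14, Lemma 2.1]. All three proofs use the Brezis–Nirenberg degree, condition INV and a regularity theorem for inverses. I know of no proof of (c) that avoids these tools.

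### What is new

The contribution of this paper is the proof. It replaces each main step of [2] as follows.

| Step | In [2] | Here |
|---|---|---|
| $u_1^{-1},u_2^{-1}\in W^{1,1}$ | Topological images, fine properties of planar inverses, $BV$ gluing (Prop. 4.15) | One mollification, using that $x_1/r$ and $x_2/r$ are bounded |
| $u_3^{-1}\in BV$ and lower semicontinuity of $F$ | Convergence of inverses, equi-integrability of cofactors off the axis, localization near the image of the axis (Lemma 4.13, Props. 6.2 and 6.7) | Duality and a completed square |
| Orientation and injectivity of limits | Higher integrability of planar Jacobians, a closure theorem for injectivity (Prop. 3.1) | Passage to the limit in two integral identities |
| $\mathcal A_s^r\subset\mathcal B$ | Degree, condition INV, regularity of inverses (Props. 4.11 and 4.12) | The divergence identities tested with $1,x_1,x_2,x_3$ |

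Several ideas come from earlier work.

- Writing a relaxed energy as a supremum of lower semicontinuous functionals is the method of Bethuel, Brezis and Coron [7] for harmonic maps.
- The functional $\mathcal E_u$ and its relation to the derivative of the inverse are due to Henao and Mora-Corral [11, 12]; see also [2, Lemma 5.2].
- Identifying the limit Jacobian away from the axis follows [13].
- Passing to the limit in the change of variables formula is done in [15, 4, 14].
- The constancy argument in Section 4 is a degree-free form of one in [6, Theorem 4.1].

Everything we need from these ideas is proved below.

### Textbook facts

Besides basic weak compactness and convexity results, we use the following three facts.

**(A) Area formula** ([10, 3.1.8 and 3.2.5]; see also [15, Prop. 2.6]). Let $u\in H^1(U;\mathbb R^3)$ with $J_u>0$ a.e. If $f$ is measurable, and either $f\ge0$ or $fJ_u\in L^1$, then
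$$\int_U fJ_u\,dx=\int_{\mathbb R^3}\ \sum_{x\in U_0,\ u(x)=y}f(x)\,dy .$$
In particular, images and preimages of null sets under $u|_{U_0}$ are null.

**(B) Approximate differentiability** ([9, §§6.1 and 6.6], [1, Theorem 3.83]). Outside a set of arbitrarily small measure, a Sobolev map and its derivative agree with a $C^1$ map and its derivative. A $BV$ function $w$ has an approximate gradient $\nabla w$ a.e., and $Dw=\nabla w\,dy+D^sw$.

**(C) Products.** If $f_k\rightharpoonup f$ in $L^1(U)$, and $a_k\to a$ a.e. with $\sup_k\|a_k\|_\infty<\infty$, then $\int a_kf_k\to\int af$. This follows from Egorov's theorem and the equi-integrability of $(f_k)$.

## 2. Eliminating the inverse

We first express the conditions defining $\mathcal B$ through integrals over $U$. Let
$$N_u(y)=\#\{x\in U_0:u(x)=y\},\qquad \mathcal G=\{g\in C^1_c(V;\mathbb R^3):\ |g|\le1\}.$$

**Lemma 1.** *Let $u\in H^1(U;\mathbb R^3)$ with $J_u\in L^1(U)$ and $J_u>0$ a.e.*

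*(i) The map $u$ is injective a.e. with $\operatorname{im}_G(u,U)=V$ a.e. if and only if $N_u=1_V$ a.e. This is in turn equivalent to*
$$\int_U\psi(u)J_u\,dx=\int_V\psi\,dy\qquad\text{for all }\psi\in C_c(\mathbb R^3).\tag{1}$$

*(ii) If (1) holds, then for $i=1,2,3$,*
$$\sup_{g\in\mathcal G}\mathcal E_u(x_i,g)=\begin{cases}|D^su_i^{-1}|(V)&\text{if }u_i^{-1}\in BV(V),\\ \infty&\text{otherwise.}\end{cases}\tag{2}$$
*In particular, $u_i^{-1}\in W^{1,1}(V)$ if and only if this supremum is $0$.*

*Proof.* (i) The map $u|_{U_0}$ preserves null sets in both directions. Hence $u$ is injective a.e. exactly when $N_u\le1$ a.e. Since $\operatorname{im}_G(u,U)=\{N_u\ge1\}$, the first equivalence follows. By (A), $N_u$ is integrable and the left side of (1) equals $\int\psi N_u\,dy$. This gives the second equivalence.

(ii) Put $w=u^{-1}$, a bounded map defined a.e. in $V$. By (B) and the inverse function theorem, almost all of $U_0$ is covered by countably many measurable sets $A_j\subset U_0$ on which $u=f_j$ and $Du=Df_j$, where $f_j$ is a $C^1$ diffeomorphism defined near $A_j$. The sets $f_j(A_j)$ cover almost all of $V$, and $w=f_j^{-1}$ a.e. on $f_j(A_j)$. Thus $w$ is measurable. At almost every density point of these sets it has the approximate differential $(Du)^{-1}\circ w$. Therefore
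$$J_u\,(\nabla w_i)\circ u=(\operatorname{cof}Du)\,e_i\qquad\text{a.e. in }U .$$
Since $\operatorname{cof}Du\in L^1(U)$, fact (A) gives $\nabla w_i\in L^1(V)$ and
$$\mathcal E_u(x_i,g)=\int_V\big[\,g\cdot\nabla w_i+w_i\operatorname{div}g\,\big]\,dy\qquad(g\in\mathcal G).$$
The first term is bounded on $\mathcal G$. So the supremum in (2) is finite exactly when $w_i\in BV(V)$. In that case the right side equals $-\int_V g\cdot dD^sw_i$ by (B), and its supremum is $|D^sw_i|(V)$. ∎

The functions $x_i$ do not have compact support in $U$, but the boundary condition allows us to cut them off. Suppose that $u=b$ outside $\Omega$ and $g\in\mathcal G$. Then $g(u)$ and $(\operatorname{div}g)(u)$ vanish outside the compact set $K=\overline\Omega\cup b^{-1}(\operatorname{supp}g)\subset U$. Hence
$$\mathcal E_u(x_i,g)=\mathcal E_u(\zeta x_i,g)\qquad\text{whenever }\zeta\in C^1_c(U)\text{ equals }1\text{ near }K.\tag{3}$$

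## 3. Using the symmetry

Let $u\in H^1(U;\mathbb R^3)$ be axisymmetric. Then it is *equivariant*: $u\circ R_t=R_tu$ for all $t$. Extend $u$ by zero and convolve it with radial mollifiers. This gives smooth equivariant maps $u_\varepsilon$ that converge to $u$ in $H^1_{\rm loc}(U)$ and a.e.

Differentiating $u_\varepsilon\circ R_t=R_tu_\varepsilon$ at $t=0$ and letting $\varepsilon\to0$, we find
$$\tau_u:=Du\,e_\theta=\frac{e_3\times u}{r}\qquad\text{a.e.}\tag{4}$$
Thus one of the three directional derivatives of $u$ is determined by the values of $u$. With $\partial_ru=Du\,e_r$, we have
$$|Du|^2=|\partial_ru|^2+|\tau_u|^2+|\partial_3u|^2,\qquad J_u=\det(\partial_ru,\tau_u,\partial_3u),\tag{5}$$
$$(\operatorname{cof}Du)\,e_r=\tau_u\times\partial_3u,\qquad(\operatorname{cof}Du)\,e_3=\partial_ru\times\tau_u .\tag{6}$$
Equivariance also shows that $J_u$ is rotation invariant.

**Lemma 2.** *Let $u\in H^1(U;\mathbb R^3)$ be axisymmetric, let $\phi\in C_c^1(U)$ vanish on the axis, and let $g\in C^1_c(\mathbb R^3;\mathbb R^3)$. Then the integrand of $\mathcal E_u(\phi,g)$ is integrable, and $\mathcal E_u(\phi,g)=0$.*

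*Proof.* By (4) and (5), the integrand equals
$$g(u)\cdot(\operatorname{cof}Du)\nabla\phi+\frac{\phi}{r}\,(\operatorname{div}g)(u)\,\det(\partial_ru,\ e_3\times u,\ \partial_3u).$$
The function $\phi/r$ is bounded, because $\phi$ extended by zero is Lipschitz and vanishes on the axis. The function $|y|\,|\operatorname{div}g(y)|$ is bounded, because $g$ has compact support. So the integrand is a *quadratic* form in $Du$ whose coefficients are bounded functions of $(x,u)$, continuous in $u$. In particular it is integrable.

The same formula holds for $u_\varepsilon$. On $\operatorname{supp}\phi$, products of two first derivatives of $u_\varepsilon$ converge in $L^1$, and the coefficients converge boundedly a.e. Hence $\mathcal E_u(\phi,g)=\lim_{\varepsilon\to0}\mathcal E_{u_\varepsilon}(\phi,g)$. This limit is zero because each $u_\varepsilon$ is smooth. ∎

## 4. Proof of the theorem

### Proof of (a)

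Let $u\in\mathcal A_s^r$, and take $\zeta\in C_c^1(U)$ equal to $1$ near $\overline\Omega$. Both $u$ and $b$ satisfy the divergence identities, and they agree outside $\Omega$. So for every $g\in C_c^1(\mathbb R^3;\mathbb R^3)$,
$$
\begin{aligned}
0=\mathcal E_u(\zeta,g)-\mathcal E_b(\zeta,g)&=\int_U\big[(\operatorname{div}g)(u)J_u-(\operatorname{div}g)(b)J_b\big]\,dx\\
&=\int_{\mathbb R^3}(N_u-1_V)\operatorname{div}g\,dy .
\end{aligned}
$$
Thus $N_u-1_V$ is a.e. constant on $\mathbb R^3$. It is integrable, so it vanishes, and Lemma 1 applies.

By (3) and the divergence identities, $\mathcal E_u(x_i,g)=0$ for all $g\in\mathcal G$ and $i=1,2,3$. Hence $u^{-1}\in W^{1,1}(V;\mathbb R^3)$. Therefore $u\in\mathcal B$ and $F(u)=E(u)$. ∎

### Proof of (b)

Let $u_k\in\mathcal B$ with $\sup_kF(u_k)<\infty$. The maps $u_k-b$ vanish outside $\Omega$, so they are bounded in $H^1_0(U)$ by Poincaré's inequality. The Jacobians $J_{u_k}$ are equi-integrable because $H$ is superlinear. By the theorems of Rellich and Dunford–Pettis, along a subsequence,
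$$u_k\rightharpoonup u\ \text{ in }H^1(U),\qquad u_k\to u\ \text{ a.e.},\qquad J_{u_k}\rightharpoonup d\ \text{ in }L^1(U).$$
By the a.e. convergence, $u$ is axisymmetric and equals $b$ outside $\Omega$. Moreover, (4) gives
$$\tau_{u_k}\to\tau_u\quad\text{a.e.}\tag{7}$$

**Step 1: $d=J_u$.** Let $U'=U\cap\{r>0\}$. Let $\phi\in C^1_c(U')$ be rotation invariant, and let $g\in C_c^1(\mathbb R^3;\mathbb R^3)$. By Lemma 2 and (6),
$$\int_U\phi\,(\operatorname{div}g)(u_k)\,J_{u_k}\,dx=-\int_U\big(g(u_k)\times\tau_{u_k}\big)\cdot\big(\partial_r\phi\,\partial_3u_k-\partial_3\phi\,\partial_ru_k\big)\,dx .$$
The same identity holds for $u$. On $\operatorname{supp}\phi$, the factor $g(u_k)\times\tau_{u_k}$ converges boundedly a.e., by (4). Applying (C) to both sides, we obtain
$$\int_U\phi\,h\,dx=0,\qquad\text{where }h=(\operatorname{div}g)(u)\,(d-J_u).$$

Now choose $g(y)=\eta(|y|)\,y$, with $\eta\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-M,M]$. The function $h$ belongs to $L^1_{\rm loc}(U')$ by (4) and (5). It is rotation invariant, since $\operatorname{div}g$ is radial and $d$ is a weak limit of invariant functions. So for any $\phi\in C_c^1(U')$, the integral $\int\phi h$ is unchanged when $\phi$ is averaged over rotations, and therefore vanishes.

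Thus $h=0$ a.e. Since $\operatorname{div}g=3$ on $\{|y|<M\}$ and $M$ is arbitrary, $d=J_u$ a.e.

**Step 2: invertibility and the horizontal components.** By Step 1 and the convexity and lower semicontinuity of $H$,
$$\int_\Omega H(J_u)\,dx\le\liminf_k\int_\Omega H(J_{u_k})\,dx<\infty .\tag{8}$$
Hence $J_u>0$ a.e. in $\Omega$. Outside $\Omega$ we have $J_u=J_b>0$ a.e.

Each $u_k$ satisfies (1), and by (C) so does $u$. By Lemma 1(i), $u$ is injective a.e. and $\operatorname{im}_G(u,U)=V$ a.e.

The functions $x_1$ and $x_2$ vanish on the axis. So (3) and Lemma 2 give $\mathcal E_u(x_1,g)=\mathcal E_u(x_2,g)=0$ for all $g\in\mathcal G$. By Lemma 1(ii), $u_1^{-1},u_2^{-1}\in W^{1,1}(V)$.

**Step 3: completing the square.** Fix $g\in\mathcal G$. By (6),
$$g(u)\cdot(\operatorname{cof}Du)\,e_3=\partial_ru\cdot\big(\tau_u\times g(u)\big).$$
Together with (5), this gives
$$
\begin{aligned}
E(u)+2\,\mathcal E_u(x_3,g)={}&\int_U\Big[\,\big|\partial_ru+\tau_u\times g(u)\big|^2+|\partial_3u|^2\,\Big]dx\\
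&+\int_U\Big[\,|\tau_u|^2-|\tau_u\times g(u)|^2\,\Big]dx\\
&+\int_\Omega H(J_u)\,dx+2\int_Ux_3\,(\operatorname{div}g)(u)\,J_u\,dx-\int_{U\setminus\Omega}|Db|^2\,dx .
\end{aligned}
$$
The same identity holds for each $u_k$. We treat the five integrals in order.

1. The sequence $\tau_{u_k}\times g(u_k)$ is bounded in $L^2$ and converges a.e. by (7). Hence it converges weakly in $L^2$ to $\tau_u\times g(u)$. So the first integral is lower semicontinuous along $(u_k)$, by weak lower semicontinuity of the $L^2$ norm.
2. The second integrand is nonnegative because $|g|\le1$, and it converges a.e. by (7). Fatou's lemma applies.
3. The third integral is lower semicontinuous by (8).
4. The fourth integral converges, by Step 1 and (C).
5. The fifth integral is constant.

Using (2) for $u_k$, we conclude that
$$E(u)+2\,\mathcal E_u(x_3,g)\le\liminf_k\big[E(u_k)+2\,\mathcal E_{u_k}(x_3,g)\big]\le\liminf_kF(u_k).\tag{9}$$

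With $g=0$, the first inequality in (9) gives $E(u)\le\liminf_kE(u_k)\le E(b)$. Hence $u\in\mathcal A_s$.

Now take the supremum over $g\in\mathcal G$ in (9) and apply (2) to $u$. This shows both that $u_3^{-1}\in BV(V)$, so that $u\in\mathcal B$, and that $F(u)\le\liminf_kF(u_k)$. ∎

### Proof of (c)

By (a), the class $\mathcal B$ contains $b$, so $0\le\inf_{\mathcal B}F\le E(b)<\infty$. Applying (b) to a minimizing sequence gives a minimizer.

If a minimizer $u$ lies in $\mathcal A_s^r$, then (a) gives, for every $v\in\mathcal A_s^r$,
$$E(u)=F(u)\le F(v)=E(v).\qquad∎$$

## 5. Remarks

**The lower bound for the relaxation.** Suppose $u_k\in\mathcal A_s^r$ and $u_k\rightharpoonup u$ in $H^1$. Apply (a) and (b) to a subsequence that realizes $\liminf_kE(u_k)$. This gives $u\in\mathcal B$ and $F(u)\le\liminf_kE(u_k)$. We thus recover two further results of [2]: the weak closure of $\mathcal A_s^r$ lies in $\mathcal B$, and $F$ is a lower bound for the relaxation of $E$. We do not address whether this bound is always attained, or whether minimizers of $F$ are regular.

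**Maps with swirl.** The proof uses axisymmetry only through equivariance and through the stability of the class under a.e. convergence. The theorem therefore also holds, with the same proof, when "axisymmetric" is replaced throughout by "equivariant". This allows deformations with an $e_\theta$ component, which are not considered in [2]. No regularity of $\partial\Omega$ or $\partial U$ is needed in either case.
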